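\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,a4}

\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\AA{{\cal A}}
\def\LL{{\cal L}}
\def\VV{{\cal V}}
\def\Ch{\mathop{\rm Ch}\nolimits}
\def\Eu{\mathop{\rm Eu}\nolimits}
\def\codim{\mathop{\rm codim}\nolimits}
\def\mult{\mathop{\rm mult}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}
 {\begin{trivlist}\item[\hskip\labelsep{\bf Proof.}]}
 {\hfill$\Box$\end{trivlist}}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Equisingularity and the Image Milnor Numbers of Maps of Any Corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Houston proved that the image of a good family of corank 1 map-germs from
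$n$-space to $(n+1)$-space is Whitney equisingular if the sequence $\mu_I^*$
of image Milnor numbers is constant. Gim\'enez Conejero and Nu\~no-Ballesteros
made this an equivalence, still in corank 1.

We prove the equivalence in every corank for $n\le 15$, a range that includes
all the nice dimensions. We show that it is false, already in corank 2, for
every $n\ge 18$. A further $n-1$ Euler characteristics decide whether the map
itself is equisingular. They cannot all be dropped: for every $n\ge 3$ there is
a corank 1 family whose image is Whitney equisingular and whose source is not.
\end{abstract}

\section{Introduction}

By the theorem of Brian\c con, Speder and Teissier, one short sequence of
Milnor numbers decides whether a family of isolated hypersurface singularities
is Whitney equisingular. One would like an equally economical test for a family
of map-germs $f_t:(\C^n,0)\to(\C^{n+1},0)$ with isolated instabilities.
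Gaffney's general criterion \cite{gaffney} uses the polar multiplicities of all
the stable types in source and target, and their number grows quickly with $n$.

Houston \cite{houston} proposed the sequence
$\mu_I^*=(\mu_I^1,\dots,\mu_I^{n+1})$ of image Milnor numbers. His main theorem
says that, for a good unfolding of a corank 1 germ, constancy of this sequence
makes the image Whitney equisingular. He obtained the converse for $n=3$. The
strongest later result known to us is due to Gim\'enez Conejero and
Nu\~no-Ballesteros \cite[Section 6]{gn-icis}. For corank 1 multi-germs they
prove the equivalence for all $n$, without assuming that the unfolding is good,
and they control the source by a second sequence. Their method uses the fact
that in corank 1 the multiple point spaces are isolated complete intersection
singularities. For $n=2$ there is a criterion in any corank \cite{mnp}. Houston
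also gave a criterion for hypersurfaces whose strata have non-contractible
complex links \cite{houston2}. It involves the Milnor fibre of the defining
equation, and it assumes that the family is a product away from the axis.

In this paper we remove the hypothesis on the corank. For $n\le15$ the image of
an arbitrary origin-preserving unfolding is Whitney equisingular if and only if
$\mu_I^*$ is constant (Theorem~\ref{main}). The nice dimensions are $n\le14$,
so all of them are covered. With $n-1$ more integers we characterize
equisingularity of the map (Theorem~\ref{mapthm}).

It is natural to hope for two further improvements, and we show that both are
impossible. First, a bound on $n$ is needed: Houston's implication fails in
corank 2 for every $n\ge18$, and for $n\ge20$ it fails even for good unfoldings
(Theorem~\ref{highdim}). The cases $n=16,17$ are not settled here. Second, the
last section of \cite{houston} reports an unpublished argument that in corank 1
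an equisingular image forces an equisingular map. That statement is false for
every $n\ge3$ (Theorem~\ref{sourceex}).

Section~\ref{sec:cc} relates Euler characteristics of linear sections to the
Whitney conditions for those strata that occur in a characteristic cycle.
Section~\ref{sec:dis} connects this cycle with the image Milnor number.
Section~\ref{sec:stable} contains the central step: every stable type in the
nice range occurs in the cycle, and every worse singularity makes the cycle
large. The equisingularity theorems are deduced in Section~\ref{sec:equi}. The
two examples occupy Sections~\ref{sec:source} and~\ref{sec:high}, and the last
section lists what remains open.

\section{Characteristic cycles and the Whitney conditions}
\label{sec:cc}

Let $V$ be a complex manifold of dimension $N$. For an irreducible analytic set
$Z\subseteq V$, let $T^*_Z$ be the closure of the conormal bundle of its smooth
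part and let $\Eu_Z$ be its local Euler obstruction. A constructible function
on $V$ has a unique expression
\[
\alpha=\sum_Z m_Z(\alpha)\,(-1)^{\codim Z}\Eu_Z ,
\]
and its characteristic cycle is $\sum m_Z(\alpha)T^*_Z$. Strata are always
connected.

\begin{definition}
The set $Z$ is {\em visible} for $\alpha$ if $m_Z(\alpha)\ne0$. The function
$\alpha$ is {\em effective} if every $m_Z(\alpha)\ge0$. We write $\Ch(\alpha)$
for the union of the $T^*_Z$ with $Z$ visible, and $\Ch_v(\alpha)$ for its
fibre over $v$.
\end{definition}

The word `visible' is Massey's. We shall use the following known results. For
the first two see \cite[Chapters 9 and 10]{ks}.

\begin{itemize}
\item[(C1)] If $\alpha$ is constant on the strata of a Whitney stratification,
then the visible sets are closures of strata, and the $m_Z$ can be computed on
transverse slices. If ${\cal P}$ is a perverse sheaf, then
$(-1)^N\chi({\cal P})$ is effective.

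\item[(C2)] A map $\gamma:V'\to V$ is {\em non-characteristic} at $y$ if
$\gamma^*$ kills no non-zero element of $\Ch_{\gamma(y)}(\alpha)$. In that
case, for effective $\alpha$, the map
$\gamma^*:\Ch_{\gamma(y)}(\alpha)\to\Ch_y(\alpha\circ\gamma)$ is finite and
surjective.

\item[(C3)] (\cite{lt,massey}.) For $\alpha$ defined near $0\in\C^N$, let
$\chi^i(\alpha)$ be its Euler integral over $B_\epsilon\cap L$. Here
$B_\epsilon$ is a small ball and $L$ is a general affine subspace of
codimension $i$ passing very near $0$; thus $\chi^0(\alpha)=\alpha(0)$. If
$\Gamma^i(Z)$ is the general polar variety of dimension $i$, then
\[
(-1)^{N-i}\big(\chi^i(\alpha)-\chi^{i+1}(\alpha)\big)
=\sum_Z m_Z(\alpha)\mult_0\Gamma^i(Z).
\]

\item[(C4)] (\cite{sabbah}.) For $\alpha$ on $\C^N\times\C$, put
$\alpha_t=\alpha(\cdot,t)$ and let $\psi\alpha(y)$ be the Euler integral of
$\alpha_t$ over $B_\epsilon(y)$, where $0<|t|\ll\epsilon\ll1$. The
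characteristic cycle of $\psi\alpha$ is the limit of those of the $\alpha_t$
as $t\to0$.

\item[(C5)] (\cite[Section 3]{ginsburg}.) Let $H\subseteq V$ be irreducible,
and let $g$ be a function on $H$ such that $H^\circ=\{g\neq0\}$ is smooth and
non-empty. Let $\LL(H,g)$ be the closure in $T^*V\times\C$ of
\[
\{(v,\xi,s): v\in H^\circ,\ \xi|_{T_vH^\circ}=s\,d\log g\}.
\]
It has dimension $N+1$. The function $(-1)^{\codim H}1_{H^\circ}$ is effective,
and $\Ch(1_{H^\circ})=\LL(H,g)\cap\{s=0\}$.

\item[(C6)] (Grothendieck's connectedness theorem, \cite[XIII, 2.1]{sga2}.) Let
$Y$ be cut out by $e$ functions in an irreducible germ of dimension $d+e$. If
$Y$ is reducible, then each component meets the union of the others in
dimension at least $d-1$.
\end{itemize}

Observe that $s=0$ at every point of $\LL(H,g)$ where $g=0$. Indeed, on an arc
reaching such a point from $g\ne0$, the form $s\,d\log g$ is holomorphic while
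$d\log g$ has a pole.

Give $\C^N\times\C$ coordinates $(y,t)$, with dual coordinates $(\xi,\tau)$,
and let $T=\{y=0\}$. We say that $Z$ {\em satisfies} (w) if there is a constant
$C$ such that
\[
|\tau|\le C\,|y|\,|\xi|\quad\text{for all $(y,t;\xi,\tau)\in T^*_Z$ with
$(y,t)$ near $0$.}
\]
When $Z\supset T$ is the closure of a stratum this is Verdier's condition. It
is equivalent to the Whitney conditions over $T$ at $0$ by
\cite[V.1.2]{teissier}. The next result is a weighted form of the polar
multiplicity theorems of Teissier and Gaffney; compare \cite{houston2}. We
include a proof because we make no assumption on the fibres with $t\neq0$.

\begin{theorem}
\label{criterion}
Let $\alpha$ be constructible near $0\in\C^N\times\C$, and locally analytically
trivial over the $t$-axis at each point $(y,0)$ with $y\ne0$. Let $\VV$ be the
set of visible germs at $0$ other than $T$ and $\{0\}$. For small $t\neq0$ put
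\[
d_0=\psi\alpha(0)-\alpha_t(0),\qquad
d_i=\chi^i(\alpha_0)-\chi^i(\alpha_t)\quad(1\le i\le N-1).
\]
\begin{enumerate}
\item If every $Z\in\VV$ satisfies {\rm(w)}, then all $d_i$ vanish and every
$Z\in\VV$ contains $T$.
\item If all $d_i$ vanish and $m_Z(\alpha)>0$ for all $Z\in\VV$, then every
$Z\in\VV$ satisfies {\rm(w)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Z\in\VV$; we may ignore the whole space. The function $t$ is locally
constant on the analytic set where $dt\in T^*_Z$. By the triviality hypothesis,
that set is therefore at most the origin. Let $C_Z$ be the closure of
\[
\{(y,t,[y],[\xi]):(y,t;\xi,\tau)\in T^*_Z,\ y\ne0,\ \xi\neq0\}
\subset\C^N\times\C\times\PP^{N-1}\times\check\PP^{N-1}.
\]
It has dimension $N$. Let $\Phi_Z$ be its fibre over the origin.

For $0\le i\le N-1$ take general linear subspaces $L\subset\PP^{N-1}$ of
codimension $i$ and $L'\subset\check\PP^{N-1}$ of dimension $i$. By Kleiman
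transversality, the part of $C_Z$ over $L\times L'$ is empty or a curve with no
component in $y=0$ or $t=0$. Let $e_i(Z)\ge0$ be the degree over the $t$-axis
of its germ along $\Phi_Z$. A subvariety of $\PP^{N-1}\times\check\PP^{N-1}$
misses the general $L\times L'$ for every $i$ exactly when its dimension is at
most $N-2$. So all the $e_i(Z)$ vanish if and only if $\dim\Phi_Z\le N-2$.

The number $e_i(Z)$ counts the points other than $0$ where the polar variety
$\Gamma^i(Z_t)$ given by $L'$ meets the linear space given by $L$. By
conservation of number, it is the amount by which the $i$th polar multiplicity
of $\lim_{t\to0}T^*_{Z_t}$ exceeds that of $Z_t$. In particular $e_i(Z)=0$ for
$i=\dim Z-1$ forces $T\subset Z$. Since $\psi\alpha=\alpha_0$ off the origin,
(C3) and (C4) give
\begin{equation}
\label{count}
\sum_{Z\in\VV}m_Z(\alpha)\,e_i(Z)=(-1)^{N-i}(d_i-d_{i+1}),\qquad d_N=0 .
\end{equation}
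It remains to show that (w) is equivalent to $\dim\Phi_Z\le N-2$.

Near a point of $C_Z$ at which the $j$th coordinate of $[y]$ and the $k$th of
$[\xi]$ are non-zero, (w) says that the meromorphic function
$\tau/(y_j\xi_k)$ is bounded. It is locally bounded off $T$, since
$dt\notin T^*_Z$ there. It is locally bounded over $T\setminus\{0\}$, since
Verdier's condition holds generically. If $\Phi_Z$ has codimension at least
two, the function is thus holomorphic on the normalization of $C_Z$, and (w)
follows.

Conversely, assume (w), and suppose that a divisor $D$ of the normalization
lies over the origin. At a general point of $D$ take a local equation $\sigma$.
Write $y=\sigma^a\hat y$ and choose a representative $\xi$ so that $\hat y$ and
$\xi$ are holomorphic and non-zero. Then $\tau=\sigma^a\hat\tau$ with
$\hat\tau$ holomorphic, and the identity $\xi\cdot dy+\tau\,dt=0$ becomes
\[
a\,(\xi\cdot\hat y)\,d\sigma/\sigma+\xi\cdot d\hat y+\hat\tau\,dt=0 .
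\]
Hence $\xi\cdot\hat y$ and $\xi\cdot d\hat y$ vanish on $D$. So $D$ maps
finitely into the conormal space of a subvariety of $\PP^{N-1}$. That space has
dimension at most $N-2$, whereas $\dim D=N-1$. This is a contradiction.
\end{proof}

For a multi-germ we may add the identities (\ref{count}) over the base points.
So in (ii) it is enough that the sum of the $d_i$ over the base points vanishes
for each $i$.

\section{Disentanglements and complex links}
\label{sec:dis}

For a finite map $G$ between manifolds, let $\nu(v)$ be the number of points of
$G^{-1}(v)$. Let $\alpha_G$ be the characteristic function of $\{\nu=0\}$ in
the target, and $\beta_G$ that of $\{\nu\circ G=1\}$ in the source. When the
image is a hypersurface, $\alpha_G$ is effective by (C5).

Let $f:(\C^n,\underline x)\to(\C^{n+1},0)$ be a finite multi-germ with at worst
an isolated instability. Choose a stable unfolding $G$ with members $f_u$,
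$u\in\C^d$. Let $g(y,u)=g_u(y)$ be a reduced equation of its image, and let
$X_u$ be the image of $f_u$ in a Milnor ball. By \cite{mond,siersma}, $X_u$ is
a bouquet of $n$-spheres, and $b_n(X_u)$ is the number of critical points of
$g_u$ off $X_u$, counted with multiplicity.

\begin{definition}
For general $u$, the space $X_u$ is the {\em disentanglement} of $f$, and we
put $\mu_I(f)=\mu_I^{n+1}(f)=b_n(X_u)$. For $1\le k\le n$ we put
$\mu_I^k(f)=(-1)^k\chi^{n+1-k}(\alpha_f)$.
\end{definition}

For $k\le n$, this is the number of $(k-1)$-spheres in the section of the image
by a general $k$-plane passing near $0$. It is Damon's higher multiplicity
\cite{damon}, and it agrees with Houston's $k$th image Milnor number (see
\cite[Section 7]{houston}; for $k=1$ we use reduced homology). Outside the nice
dimensions the general $f_u$ is only topologically stable, as in
\cite{houston}.

If we move an arbitrary $u$ to a general one, then the topology of $X_u$
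changes only near the unstable points, where a cone is replaced by a
disentanglement. Comparing Euler characteristics gives the conservation formula
of \cite{gn-excellent}:
\begin{equation}
\label{conserve}
\mu_I(f)=b_n(X_u)+\sum_{y\in X_u}\mu_I(f_u,y).
\end{equation}

The dimension count in the first part of the next lemma is modelled on
\cite{gn-weak}.

\begin{lemma}
\label{mulemma}
\begin{enumerate}
\item If $\mu_I(f)=0$, then the inclusion $y\mapsto(y,0)$ is non-characteristic
for $\alpha_G$ at $0$.
\item If $\mu_I(f)>0$, then $\{0\}$ is visible for $\alpha_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\xi_0\in\Ch_0(\alpha_G)$ is non-zero and vanishes on
$\C^{n+1}$. The $n+1$ equations $\xi|_{\C^{n+1}}=0$ cut out in
$\LL(\C^{n+1+d},g)$ a germ $Y$ at $(0,\xi_0,0)$ of dimension at least $d+1$.

At a stable point of $f_u$ the image of $G$ is a product over $\C^d$. Hence
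$Y\cap\{s=0\}$ lies over the locus of instability, which is finite over $\C^d$.
So $Y\cap\{s=0\}$ maps finitely to $T^*\C^d$. Its image is isotropic, since the
canonical $1$-form vanishes on $\Ch(\alpha_G)$, and so its dimension is at most
$d$. Thus $Y$ has points with $s\ne0$. These give critical points of some $g_u$
off $X_u$, and $\mu_I(f)>0$ by (\ref{conserve}).

(ii) The closure of $\{(y,u,s\,d\log g_u(y),s):g_u(y)\neq0\}$ is irreducible at
the origin, of dimension $n+2+d$. Let $Y$ be its fibre over $u=0$. Away from
$y=0$ the image of $G$ is locally a product, so there $Y$ coincides with
$\LL=\LL(\C^{n+1},g_0)$. The critical points of $g_u$ off $X_u$ tend to $0$
with $u$. Hence $Y$ contains the $s$-axis, which $\LL$ does not. So $Y$ has a
further component, and all such components lie over $y=0$. By (C6) the fibre of
$\LL$ over $y=0$ has dimension at least $n+1$. This fibre lies in $s=0$, so by
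(C5) $\Ch_0(\alpha_f)$ is the whole cotangent space.
\end{proof}

\section{Stable maps and their multiple points}
\label{sec:stable}

In this section $G:M\to V$ is a finite, locally stable map with $\dim M=m$ and
$\dim V=m+1$. The {\em stratum} through $v\in V$ is the connected manifold of
points with the same stable type as $v$. Let $c(v)$ be its codimension, and let
$V_c$ be the closed analytic set $\{v:c(v)\ge c\}$. Strata in $M$ are the
components of the preimages of strata. We recall three facts from Mather's
theory \cite{mather,mn}.

\begin{itemize}
\item[(M1)] The tangent spaces to the strata consist of the values of the pairs
of vector fields $(w,\zeta)$ with $dG(\zeta)=w\circ G$. The pull-back of $G$ by
a map $\gamma$ transverse to $G$ is stable at $y$ if and only if $\gamma$ is
transverse to the stratum through $\gamma(y)$.

\item[(M2)] At a point of corank $r$, the fibre of $G$ is defined by a germ
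$\phi:(\C^r,0)\to(\C^{r+1},0)$ of rank zero. The map $G$ is a contact-versal
deformation of these germs, simultaneously at all points of the fibre.

\item[(M3)] The pair $(14,15)$ is nice. Thus $V_{16}$ has codimension at least
$16$, only finitely many types have $c(v)\le15$, and their local algebras are
positively graded. If $G$ has corank 1, then the last two statements hold for
all the types of $G$.
\end{itemize}

The next lemma uses the alternating sheaves of Goryunov and Mond \cite{gm}. For
the perversity of such sheaves compare \cite{lpz}.

\begin{lemma}
\label{effective}
Every term of the sums
\[
\alpha_G=\sum_{k\ge0}(-1)^k\binom{\nu}{k},\qquad
\beta_G=\sum_{k\ge0}(-1)^k\binom{\nu\circ G-1}{k}
\]
is effective.
\end{lemma}

\begin{proof}
Let ${\cal F}=G_*\C_M$ and $k\ge1$. The sheaf $\Lambda^k{\cal F}$ is a summand
of ${\cal F}^{\otimes k}$, the direct image under a finite map of the constant
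sheaf on the $k$-fold fibre product of $M$ over $V$. That fibre product is
locally defined by $(k-1)(m+1)$ equations in a manifold of dimension $km$.
Restriction to a hypersurface lowers perverse degree by at most one, so
$\Lambda^k{\cal F}[m+1-k]$ lies in ${}^pD^{\ge0}$. By stability the support of
$\Lambda^k{\cal F}$ has dimension at most $m+1-k$, so this complex also lies in
${}^pD^{\le0}$. It is therefore perverse, and (C1) applies.

Evaluation at the base point splits off the constants, giving
$G^*{\cal F}=\C_M\oplus{\cal F}'$. Thus $\Lambda^k{\cal F}'$ is a summand of
the direct image in $M$ of the constant sheaf on the $(k+1)$-fold fibre
product. The same argument shows that $\Lambda^k{\cal F}'[m-k]$ is perverse.
\end{proof}

There is thus no cancellation in these sums, and to prove that a set is visible
we may look at the last non-zero term alone. That term lives on the complement
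of the discriminant of a flat family of fat points. Such discriminants are
often free divisors \cite{beb,stapleton}, and for free divisors one can produce
critical points as Damon and Mond do in \cite{dm}. The bundle $E$ below plays
the part of the logarithmic tangent bundle.

\begin{theorem}
\label{visible}
Let $c\ge1$, and suppose that $c\le16$ or that $G$ has corank 1. Then every
irreducible component $W$ of $V_c$ is visible for $\alpha_G$. Every component
of $G^{-1}(W)$ that dominates $W$ is visible for $\beta_G$.
\end{theorem}

\begin{proof}
We work near a general point $v_0$ of $W$. We may suppose that $V_c=W$ is
smooth and that $G^{-1}(W)\to W$ is a trivial covering, with corank and length
constant on each sheet. We may also suppose that no proper subset of $W$ is
visible. It is then enough to show that the part of $\Ch(\alpha_G)$ over $W$
has dimension $m+1$.

{\em Step 1: the corank over $v_0$ is at most $3$.}
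Consider the germs $\phi:(\C^3,0)\to(\C^4,0)$ of rank zero whose four quadratic
parts are linearly dependent. They occur in $V$ in codimension $13+3$, so they
lie in $V_{16}$. We claim that every germ of corank at least $4$ deforms to one
of them. By adding small linear terms we reduce to five functions of four
variables. Products of two linear forms have codimension $3$ among quadrics in
four variables. So, after a linear change in the target, $\phi_1$ has quadratic
part $ll'$ with $l\neq0$. Add $\varepsilon l$ to $\phi_5$ and use this equation
to eliminate $l$. This leaves four functions of three variables, and $\phi_1$
now has no quadratic part, which proves the claim. The deformed germ occurs
over $V_{16}\subseteq V_c=W$. Since the corank is constant on each sheet over
$W$, it cannot be $4$ or more.

{\em Step 2: the fibres over $W$ are smoothable.}
In embedding dimension at most $2$ this is Fogarty's theorem \cite{fogarty}. In
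embedding dimension $3$ the ideal has at most four generators. So it is a
complete intersection or is directly linked to a Gorenstein ideal \cite{ps}.
The latter is Pfaffian \cite{be}, and is smoothed by perturbing the matrix.
Linking that smoothing by a general lift of the linking sequence smooths the
original ideal.

Let $\delta$ be the length of the fibre over $v_0$. Nearby fibres have length
at most $\delta$. So $\{\nu=\delta\}$ consists of ordinary $\delta$-tuple
points and is smooth of codimension $\delta$. By Step 2 and (M2) its closure
contains $W$. Let $H$ be a component of the germ of this closure that contains
$W$. The algebras $\AA_v$ of the fibres have constant length on $H$, so they
form a vector bundle. Choose functions $a_1,\dots,a_\delta$ on $M$ that give a
basis of it, and put $\Delta=\det\big({\rm tr}(a_ia_j)\big)$. Then
$H^\circ=\{\Delta\ne0\}$ is the part of $H$ where $\nu=\delta$. By
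Lemma~\ref{effective} and (C5),
\begin{equation}
\label{inside}
\LL(H,\Delta)\cap\{s=0\}\subseteq\Ch(\alpha_G).
\end{equation}

{\em Step 3: a bundle on which $d\log\Delta$ is holomorphic.}
Write $\theta_M$, $\theta_V$ and $\theta(G)$ for the vector fields on $M$, on
$V$ and along $G$. For $v\in H$ let $E_v$ be the kernel of
\[
T_vV\oplus(\theta_M\otimes\AA_v)\longrightarrow\theta(G)\otimes\AA_v,
\qquad (w,\zeta)\mapsto dG(\zeta)-w .
\]
This map is onto, by stability. Hence $E$ is a vector bundle on $H$ of rank
\[
m+1+m\delta-(m+1)\delta=\dim H .
\]
Stability also gives
${\mathfrak m}_v\theta(G)=dG({\mathfrak m}_v\theta_M)+({\mathfrak m}_v\theta_V)\circ G$.
So each element of $E_v$ is the class of a pair as in (M1), and the image of
$E_v$ in $T_vV$ is the tangent space of the stratum.

For $(w,\zeta)\in E_v$ write $\zeta(a_i)=\sum_jc_{ij}a_j$ in $\AA_v$, and set
$\omega(w,\zeta)=2\sum_ic_{ii}$. This defines a holomorphic section $\omega$ of
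$E^*$. Over $H^\circ$ we have $E=TH^\circ$ and $\Delta=\det(a_i(x_j))^2$, where
the $x_j$ are the points of the fibre. Differentiating gives
$\omega=d\log\Delta$ there. Also, every derivation $\zeta$ of $\AA_v$ gives an
element $(0,\zeta)$ of $E_v$, and $\omega(0,\zeta)=2\,{\rm tr}\,\zeta$.

{\em Step 4: connectedness.}
Consider the germ at $(v_0,0,0)$ of
\[
Y=\{(v,\xi,s)\in T^*V|_H\times\C:\ \xi(w)=s\,\omega(w,\zeta)
\text{ for all }(w,\zeta)\in E_v\}.
\]
It is cut out by $\dim H$ functions in an irreducible germ of dimension
$\dim H+m+2$. So its components have dimension at least $m+2$. Over $H^\circ$
it coincides with $\LL=\LL(H,\Delta)$.

If $v\in H$ lies outside $H^\circ\cup W$, then by (M3) $\AA_v$ is a non-reduced
product of positively graded algebras. Its Euler derivation has positive trace.
So at any point of $Y$ over $v$ we have $s=0$, and $\xi$ is conormal to one of
finitely many strata. This part of $Y$ has dimension at most $m+1$. Hence every
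component of $Y$ other than $\LL$ lies over $W$.

If there is no other component, then $\LL=Y\supseteq T^*_W\times\{0\}$. If
there is one, then $\Delta$ vanishes on $W$, and by (C6) the part of $\LL$ over
$W$ has dimension at least $m+1$. This part lies in $s=0$. In both cases
(\ref{inside}) shows that $W$ is visible.

{\em Step 5: the source.}
Let $W'$ be a sheet of $G^{-1}(W)$, and let $H'$ be a component of $G^{-1}(H)$
containing it. By flatness $H'$ dominates $H$. The last term of $\beta_G$ is
$(-1)^{\delta-1}$ times the characteristic function of
$\{\nu\circ G=\delta\}$. Hence
$\LL(H',\Delta\circ G)\cap\{s=0\}\subseteq\Ch(\beta_G)$. Pull $E$ and $\omega$
back to $H'$. At $x\in H'$ the vectors $\zeta(x)$ fill the tangent space of the
stratum through $x$. Step 4 now applies to the equations
$\xi(\zeta(x))=s\,\omega(w,\zeta)$ on $T^*M|_{H'}\times\C$, with $m$ in place
of $m+1$.
\end{proof}

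\begin{corollary}
\label{viscor}
Suppose that $\dim\Ch_v(\alpha_G)\le15$ or that $G$ has corank 1. Then
$c(v)\le\dim\Ch_v(\alpha_G)$. The closure of the stratum through $v$ is visible
for $\alpha_G$, and the closures of the strata over it are visible for
$\beta_G$.
\end{corollary}

\begin{proof}
Put $c=\dim\Ch_v(\alpha_G)+1$. If $v\in V_c$, then by the theorem and (M3), $v$
lies on a visible set of codimension at least $c$. This gives
$\dim\Ch_v(\alpha_G)\ge c$, which is absurd. So $c(v)<c$. By (M3) the stratum
through $v$ is open in a component of $V_{c(v)}$, and the theorem applies
again.
\end{proof}

\section{Applications to equisingularity}
\label{sec:equi}

Let $f:(\C^n,\underline x)\to(\C^{n+1},0)$ have at worst an isolated
instability. Let $F(x,t)=(f_t(x),t)$ be a one-parameter unfolding that is {\em
origin-preserving}, meaning that $f_t(\underline x)=0$. The parameter axes are
$S=\underline x\times\C$ and $T=\{0\}\times\C$. Invariants of $f_t$ refer to
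its germ at $f_t^{-1}(0)$.

\begin{definition}
The {\em image of $F$ is Whitney equisingular} if it has a Whitney
stratification in which $T$ is a stratum. The {\em map $F$ is Whitney
equisingular} if it has a Thom stratification, by Whitney strata, in which $T$
and the components of $S$ are strata. The unfolding is {\em good} if
$F^{-1}(T)=S$ and the locus of instability is $T$.
\end{definition}

We do not assume that $F$ is good. Since $f$ is stable off $0$, $F$ is a
trivial unfolding near each $(y,0)$ with $y\ne0$. So Theorem~\ref{criterion}
applies to $\alpha_F$ and $\beta_F$. It tells us exactly what constancy of
$\mu_I^*$ means in any dimension.

\begin{proposition}
\label{alldims}
For any $n$ and any corank, $\mu_I^*(f_t)$ is constant if and only if every
germ other than $\{0\}$ that is visible for $\alpha_F$ satisfies {\rm(w)}. In
that case no point $y\ne0$ is visible for $\alpha_{f_t}$ when $t\neq0$ is
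small.
\end{proposition}

\begin{proof}
For $\alpha_F$ we have $d_0=\pm b_n(X_t)$, and
$d_i=\pm\big(\mu_I^{n+1-i}(f_0)-\mu_I^{n+1-i}(f_t)\big)$ for $1\le i\le n$. If
$\mu_I^*$ is constant, then $b_n(X_t)=0$ by (\ref{conserve}), and
Theorem~\ref{criterion}(ii) gives (w).

Conversely, assume (w). By Theorem~\ref{criterion}(i) all $d_i$ vanish, and no
curve other than $T$ is visible. For small $t\ne0$ the slice at $t$ is
transverse to a Whitney stratification, so no point $y\neq0$ is visible for
$\alpha_{f_t}$. Lemma~\ref{mulemma}(ii) gives $\mu_I(f_t,y)=0$ for $y\ne0$.
Now (\ref{conserve}) shows that $\mu_I^{n+1}$ is constant too.
\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{main}
Let $f:(\C^n,\underline x)\to(\C^{n+1},0)$ be a multi-germ with at worst an
isolated instability, and let $F$ be any origin-preserving one-parameter
unfolding. Suppose that $n\le15$, with $f$ of any corank, or that $f$ has
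corank 1. Then the image of $F$ is Whitney equisingular if and only if
$\big(\mu_I^1(f_t),\dots,\mu_I^{n+1}(f_t)\big)$ is constant.

When this holds, $F^{-1}(T)=S$, the maps $f_t$ have no instabilities and no
zero-dimensional stable types off the origin, and the stable types together
with $T$ form a Whitney stratification of the image.
\end{theorem}

\begin{proof}
If the image is Whitney equisingular, then the visible sets are closures of
strata and satisfy (w). So $\mu_I^*$ is constant by Proposition~\ref{alldims}.

Suppose now that $\mu_I^*$ is constant. Take $t\ne0$ and $y\in X_t$ with
$y\ne0$. Let $G$ be a stable unfolding of the germ of $f_t$ over $y$, and let
$v=(y,0)$. The point $y$ is not visible, so $\dim\Ch_y(\alpha_{f_t})\le n$. By
the two parts of Lemma~\ref{mulemma}, the inclusion of $\C^{n+1}$ in the target
of $G$ is non-characteristic at $y$. Hence $\dim\Ch_v(\alpha_G)\le n$ by (C2).
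Corollary~\ref{viscor} shows that $c(v)\le n$ and that the stratum through $v$
is visible. Being non-characteristic, the inclusion is transverse to this
stratum. By (M1), $f_t$ is stable at $y$, and its stratum has positive
dimension.

Thus, off $T$, the image is stratified by finitely many stable types. It is
analytically trivial along each stratum, so this stratification is Whitney. The
closure of each stratum is visible for $\alpha_F$, so it satisfies (w) by
Proposition~\ref{alldims} and contains $T$ by Theorem~\ref{criterion}(i).
Adding $T$ therefore gives a Whitney stratification.

Finally, the number of local branches of the image is constant along the
Whitney stratum $T$. This means that $F^{-1}(T)=S$.
\end{proof}

\begin{remark}
Houston takes the germ of $f_t$ at $\underline x$ rather than at $f_t^{-1}(0)$.
The theorem is the same with that convention. Constancy of $\mu_I^1$ then says
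that the branches at $\underline x$ account for the whole multiplicity of the
image of $f_0$. By semi-continuity of multiplicity, $0$ has no other preimage.
\end{remark}

For the source we measure the set on which the map is one-to-one.

\begin{definition}
For $1\le k\le n-1$, let $\mu_S^k(f)$ be the sum of $(-1)^k\chi^{n-k}(\beta_f)$
over the points of $f^{-1}(0)$.
\end{definition}

For a mono-germ, $(-1)^k\mu_S^k(f)$ is the Euler characteristic of the set of
points, on a general $k$-plane near $0$, that share their image with no other
point of $\C^n$.

\begin{theorem}
\label{mapthm}
Under the hypotheses of Theorem~\ref{main}, the map $F$ is Whitney equisingular
if and only if the $2n$ integers
\[
\mu_I^1(f_t),\dots,\mu_I^{n+1}(f_t),\qquad \mu_S^1(f_t),\dots,\mu_S^{n-1}(f_t)
\]
are constant.
\end{theorem}

\begin{proof}
If $F$ is Whitney equisingular, then so is its image, and $\mu_I^*$ is
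constant. A finite stratified map is a covering over each stratum, so $\beta_F$
is constant on the source strata. Theorem~\ref{criterion}(i) shows that the
$\mu_S^k$ are constant.

Conversely, suppose that the $2n$ integers are constant. Stratify the target as
in Theorem~\ref{main} and the source by preimages. By Lemma~\ref{effective} and
Corollary~\ref{viscor}, the closure $Z$ of each source stratum off $S$ has
$m_Z(\beta_F)>0$. For $1\le i\le n-1$, the numbers $d_i$ of $\beta_F$ sum to
zero over $\underline x$ by hypothesis. Nearby cycles commute with finite
direct images and $F^{-1}(T)=S$, so the numbers $d_0$ sum to the $d_0$ of
$F_*\beta_F$. That function is constant on the target strata, so its $d_0$
vanishes by Theorem~\ref{criterion}(i). Theorem~\ref{criterion}(ii) now shows
that the source stratification is Whitney. The Thom condition is automatic,
because $F$ is an immersion on each stratum.
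\end{proof}

\section{Maps from $3$-space to $4$-space and above}
\label{sec:source}

For $n=2$ an equisingular image does give an equisingular map. A trivialization
of the image lifts to its normalization, and a topologically trivial family of
plane curves is Whitney equisingular. This is special to $n\le2$.

\begin{theorem}
\label{sourceex}
For every $n\ge3$ there is a good unfolding $F$ of a corank 1 germ
$(\C^n,0)\to(\C^{n+1},0)$ such that the image of $F$ is Whitney equisingular
but $F$ is not. For $n=3$ one may take
\[
f_t(u,v,y)=\big(u,\ v,\ p,\ y(u^3+v^2+p^2)+y^2u(p-tv)\big),\qquad p=y^3+uy .
\]
\end{theorem}

\begin{proof}
Take $z\in\C^{n-3}$ and general constants $a_i,b_i$. Put
\[
A=u^3+v^2+p^2+\sum a_iz_i^{12},\qquad B_t=u(p-tv)+\sum b_iz_i^{10},
\]
and let $f_t(z,u,v,y)=(z,u,v,p,q)$, where $q=yA+y^2B_t$. We also use $p$ and
$q$ as target coordinates. Each $f_t$ is weighted homogeneous when
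$z,y,u,v,p,q$ have weights $1,2,4,6,6,14$.

{\em The instability is isolated.}
By \cite{mm} we must check that the multiple point spaces of $f_0$ are smooth
of the expected dimension off the origin. There are no quadruple points. Let
$y_1,y_2,y_3$ be the roots of $y^3+uy-p$, so that $y_1+y_2+y_3=0$. In the
coordinates $(z,v,y_1,y_2)$ we have
\[
D^2=\{A-y_3B_0=0\},\qquad D^3=\{A=B_0=0\}.
\]
Where $z\ne0$, Sard's theorem gives smoothness for general $a_i,b_i$. It
remains to treat the slice $z=0$.

There $A-y_3B_0=v^2+u^3+y_3^4u+y_3^6$. The sextic in $y_1,y_2$ is the product
of the forms $y_3^2-cu$, where $c$ runs over the three distinct roots of
$c^3+c^2+1$. Since $-4u=3y_3^2+(y_1-y_2)^2$ and $c\ne0,-4/3$, these forms are
non-degenerate and pairwise coprime. So $D^2$ has an isolated singularity.
Next, $B_0=up$ defines five distinct lines in the $(y_1,y_2)$-plane, and on
them $u^3+p^2$ vanishes only at $0$. So $v\ne0$ on $D^3\setminus\{0\}$, and
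$D^3$ has an isolated singularity. By homogeneity and openness of stability,
$f_t$ is stable off $0$ for all small $t$, and $F$ is good.

{\em The image is Whitney equisingular.}
Let $w_0\neq0$ be a point of the image of $f_0$. We find a holomorphic field
$\partial_t+\theta$ near $(w_0,0)$, with $dt(\theta)=0$, that is tangent to all
strata and satisfies
\begin{equation}
\label{rugose}
|\rho\cdot\theta(w,t)|\le C\,|\rho\cdot w|\qquad(0<\rho\le1).
\end{equation}
The dot denotes the weighted action. Finitely many such neighbourhoods cover
the image within a weighted sphere, and the action preserves the strata. So
(\ref{rugose}) gives (w) for every stratum.

If $z(w_0)\ne0$, any trivializing field will do. If $z(w_0)=0$, then the slice
$z=t=0$ is stable at $w_0$, so we can take $\theta_z=0$. This gives
(\ref{rugose}) when $u(w_0)\ne0$.

If $z(w_0)=u(w_0)=0$, then $(v,p)\neq(0,0)$ at $w_0$. So it suffices to have
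$\theta_z=0$ and $\theta_u$ divisible by $u$. When $A(w_0)\ne0$, the equation
$q=yA$ shows that $w_0$ has one preimage and that $F$ is an immersion there.
Then $t,z,u$ are part of a coordinate system on the image, and we can take
$\theta_z=\theta_u=0$. When $A(w_0)=0$, both $v$ and $p$ are non-zero. The
image then consists of the three sheets
\[
g_j=q-y_jA-y_j^2B_t=0,\qquad y_j=y_j(u,p).
\]
At $w_0$ the Jacobian matrix of the $g_j$ with respect to $(q,v,u)$ has rows
$(1,-2vy_j,-py_j^2)$, so it is invertible. Since $\partial_tg_j=y_j^2uv$, the
equations $(\partial_t+\theta)g_j=0$ have a solution $\theta$ in the span of
$\partial_q,\partial_v,\partial_u$ that is divisible by $u$.

{\em The map is not Whitney equisingular.}
In any stratification of $F$, the set $\{\nu\circ F=3\}$ is a union of strata.
If $S$ were a Whitney stratum, the components of the closure of this set would
satisfy (w). The set is the part of $\{A=B_t=0\}$ where the cubic has distinct
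roots, and it contains the points
\[
(z,u,v,y,t)=(0,-\rho^4,\rho^6,0,0),\qquad\rho>0 .
\]
At these points $dB_t=u(u\,dy-v\,dt)$, so $dy+\rho^2dt$ is a conormal vector.
The distance to $S$ is of order $\rho^4$. Condition (w) would give
$\rho^2\le C\rho^4$, which is false for small $\rho$.
\end{proof}

\section{An example outside the nice dimensions}
\label{sec:high}

By Proposition~\ref{alldims}, the sequence $\mu_I^*$ detects only visible sets.
We now construct a Whitney stratum that it cannot detect. It comes from a
special value of the modulus of a pencil of binary cubics. The treatment of the
modulus follows Looijenga's idea for simple elliptic singularities
\cite{looijenga}. Failure of Whitney regularity at special moduli was found for
plane quartics by Bruce and Giblin \cite{bg}.

Let $\kappa$ vary in a small disc $K$ about $\kappa_0=9/8$, and put
\[
c_1=x^3+xy^2,\qquad c_2=y^3+\kappa x^2y .
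\]
The algebra $\C[x,y]/(c_1,c_2)$ has basis $1,x,y,x^2,xy,y^2,x^3,x^2y,x^4$, and
its socle is spanned by $x^4$. Let $U\cong\C^{18}$ be the space of triples
$u=(u_1,u_2,u_3)$ of the following kind. The polynomials $u_1$ and $u_2$ have
degree at most $2$, with no $x^2$ term in $u_1$ and no $y^2$ term in $u_2$. The
polynomial $u_3$ is a combination of the first eight basis monomials. For
$v=(\kappa,u)$ in $V=K\times U$ put
\[
\phi=\phi_v=(c_1+u_1,\ c_2+u_2,\ x^4+u_3).
\]
Let $G$ be the projection to $V$ of the $18$-dimensional manifold
$\{\phi_v(x,y)=0\}$. It is finite. It is equivariant for the $\C^*$-action that
gives $x$ and $y$ weight $1$, $\kappa$ weight $0$, and the coefficient of a
monomial of degree $j$ in $u_1,u_2,u_3$ weight $3-j$, $3-j$, $4-j$
respectively.

Let $T^1_v$ be the quotient of $(\C[x,y]/(\phi))^3$ by the submodule generated
by $\partial_x\phi$ and $\partial_y\phi$. The map $G$ is stable at $v$ when
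$T_vV\to T^1_v$ is onto. The conormal vectors to the stratum are then the
functionals on $T^1_v$.

At $u=0$ the map $T_vV\to T^1_v$ is an isomorphism, as we check weight by
weight. In weight $1$, the relations $\partial_x\phi$ and $\partial_y\phi$
account for the two omitted monomials. In weight $0$, the first two components
of the relations are spanned by
\begin{equation}
\label{relations}
(x^3,\ \kappa x^2y),\qquad\big((3-\kappa)x^2y,\ -2\kappa x^3\big),\qquad
\big(2x^2y,\ (\kappa-3)x^3\big).
\end{equation}
These are independent because $\kappa\ne1,9$, and
$\partial_\kappa\phi=(0,x^2y,0)$ spans a complement. There are no other
relations. So the points with $u=0$ are zero-dimensional strata. By openness
and homogeneity, $G$ is stable everywhere.

\begin{lemma}
\label{transverse}
If $u\ne0$, then $d\kappa$ is not conormal to the stratum through $(\kappa,u)$.
\end{lemma}

\begin{proof}
Suppose that a functional $\eta=(\eta_1,\eta_2,\eta_3)$ on $T^1_v$ restricts to
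$d\kappa$. It vanishes on $U$ and on $\partial_x\phi$ and $\partial_y\phi$. So
$\eta_3=0$, and $\eta_1,\eta_2$ vanish on all polynomials of degree at most
$2$.

The algebra $R=\C[x,y]/(\phi_1,\phi_2)$ has the same monomial basis as before.
Let $\lambda$ be the coefficient of $x^4$. The pairing $\lambda(ab)$ is
perfect, because it is so on the associated graded algebra. The orthogonal
complement of the polynomials of degree at most $2$ consists of those of degree
at most $1$. Hence $\eta_i(a)=\lambda(l_ia)$ with $\deg l_i\le1$, and the
coefficients of $l_1d\phi_1+l_2d\phi_2$ vanish in $R$. These coefficients have
degree at most $3$, so they are constant combinations of $\phi_1$ and $\phi_2$.

The linear parts of $l_1,l_2$ define a functional that kills (\ref{relations})
but not $\partial_\kappa\phi$. They are thus unique up to a scalar. Since
\[
\kappa x\,dc_1+y\,dc_2=3(\kappa c_1\,dx+c_2\,dy),
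\]
we may scale $\eta$ so that $l_1=\kappa(x-a)$ and $l_2=y-b$. Comparing terms of
top degree gives $l_1d\phi_1+l_2d\phi_2=3(\kappa\phi_1\,dx+\phi_2\,dy)$. So
$\Psi=l_1\phi_1+l_2\phi_2$ satisfies
\[
d\Psi=4(\kappa\phi_1\,dx+\phi_2\,dy),\qquad (x-a)\Psi_x+(y-b)\Psi_y=4\Psi .
\]
Therefore $\Psi$ is homogeneous about $(a,b)$, and $\phi_i=c_i(x-a,y-b)$ for
$i=1,2$. The omitted monomials force $a=b=0$, so $u_1=u_2=0$. Finally $\eta_1$
and $\eta_2$ kill the multiples of $\phi_3$, so $x\phi_3=y\phi_3=0$ in $R$.
Hence $\phi_3$ lies in the socle and $u_3=0$.
\end{proof}

Put $o=(\kappa_0,0)$. By the lemma and (M1), the restriction of $G$ to
$\kappa=\kappa_0$ has an isolated instability. Its image Milnor number is zero,
because for each $\kappa$ the equation of the image is weighted homogeneous and
so has no critical point off its zero set. Lemma~\ref{mulemma}(i) gives
\begin{equation}
\label{nonchar}
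d\kappa\notin\Ch_o(\alpha_G).
\end{equation}

Recall from \cite[Chapter VI]{teissier} that a complex analytic set has a
canonical Whitney stratification. It is defined locally, it is compatible with
products by manifolds, and every Whitney stratification refines it.

\begin{lemma}
\label{pointstratum}
The point $o$ is a stratum of the canonical stratification of the image of $G$.
\end{lemma}

\begin{proof}
Consider the point $v_1=(\kappa_0,u)$ at which
\[
\phi=\big(x^3+xy^2-3x-2,\ \ y^3+\tfrac98(x^2-4)y,\ \ (x-2)^2(x+1)(x+3)\big).
\]
The last component is $x^4-9x^2+4x+12$, so all the coordinates of $u$ of weight
$1$ vanish. The zeros of $\phi$ are $(2,0)$ and $(-1,0)$, and $d\phi\neq0$ at
both. So $G$ has corank 1 over $v_1$, and the closure $Z$ of the stratum
through $v_1$ is visible by Corollary~\ref{viscor}. By (C1), $Z$ is the closure
of a canonical stratum.

At $(-1,0)$ we have $d\phi_1=0$. Near $(2,0)$ the curve $\phi_1=0$ is
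parametrized by $y$, and along it
\[
x=2-\tfrac29y^2+O(y^4),\qquad \phi_2=O(y^5),\qquad\phi_3=O(y^4),\qquad
r:=\frac{\partial_x\phi_2}{\partial_x\phi_1}=\frac y2+\frac{y^3}{27}+O(y^5).
\]
For a triple of polynomials $w$ put
\[
\eta(w)=[y^3](w_2-rw_1)+\tfrac1{27}\,w_1(-1,0),
\]
where $[y^3]$ is the coefficient of $y^3$ along this curve. The expansions show
that $\eta$ is a functional on $T^1_{v_1}$. Since $xr=y-y^3/27+O(y^5)$, it
vanishes whenever $w_1$ and $w_2$ have degree at most $1$. Also
$\eta(0,x^2y,0)=-8/9$. So $\eta=-\frac89d\kappa+\xi$, where $\xi$ involves only
coordinates of weight $1$.

It follows that $-\frac89d\kappa+\rho^{-1}\xi$ is conormal to $Z$ at
$\rho\cdot v_1$. The distance from this point to the $\kappa$-axis is
$O(\rho^2)$. So $Z$ fails Verdier's condition along that axis at $o$. Hence the
canonical stratum $\Sigma$ through $o$ does not contain the axis.

Now $\Sigma$ is a $\C^*$-invariant manifold with $o$ as an isolated fixed
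point. So all weights on $T_o\Sigma$ are positive, and $\kappa$ is constant on
$\Sigma$. But $\Sigma$ is a union of strata by stable type, so by
Lemma~\ref{transverse} it has no point with $u\ne0$. Thus $\Sigma=\{o\}$.
\end{proof}

\begin{theorem}
\label{highdim}
For every $n\ge18$ there are a corank 2 germ $(\C^n,0)\to(\C^{n+1},0)$ with an
isolated instability and an origin-preserving unfolding $F$ of it such that
$\mu_I^*(f_t)$ is constant but the image of $F$ is not Whitney equisingular.
For $n\ge20$ the unfolding can be taken to be good.
\end{theorem}

\begin{proof}
Let $k=n-17$, and let $h_t:(\C^k,0)\to(\C,0)$ be a family such that $h_0$ has
an isolated critical point. Let $F$ be the pull-back of $G$ by
\[
\gamma(u,z,t)=(\kappa_0+h_t(z),\,u).
\]
By (M1) and Lemma~\ref{transverse}, $f_t$ is unstable exactly where $u=0$ and
$dh_t(z)=0$. In particular $f_0$ has an isolated instability.

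By (\ref{nonchar}), every element $\sigma\,d\kappa+\xi\cdot du$ of
$\Ch(\alpha_G)$ near $o$ satisfies $|\sigma|\le C|\xi|$. So $\gamma$ is
non-characteristic, and by (C2) the elements of $\Ch(\alpha_F)$ have the form
\[
\xi\cdot du+\sigma\,\partial_zh\cdot dz+\sigma\,\partial_th\,dt .
\]
Since $h_t(0)=0$, we have $|\sigma\,\partial_th|\le C'|z|\,|\xi|$. Hence all
visible sets satisfy (w), and $\mu_I^*(f_t)$ is constant by
Proposition~\ref{alldims}. This holds whatever the family $h_t$ is.

Let $Y=\{u=0,\ h_t(z)=0\}$. At a general point of $Y$ the map $\gamma$ is a
submersion, so there $Y$ is a canonical stratum by Lemma~\ref{pointstratum}. If
the image of $F$ were Whitney equisingular, each component of $Y$ would be the
closure of a stratum and would satisfy (w). Take
\[
h_t=z_1(z_1-t)+z_2^2+\dots+z_k^2 .
\]
Then $dz_1-dt$ is conormal to $Y$ at $z=(t,0,\dots,0)$, and (w) fails.

For $k\ge3$ we may take instead
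\[
h_t=z_3^5+tz_2^6z_3+z_2^7z_1+z_1^{15}+z_4^2+\dots+z_k^2 .
\]
For small $t$ its only critical point is $0$, so $F$ is good. By \cite{bs},
condition (w) fails for $Y$, already at points with $z_4=\dots=z_k=0$.
\end{proof}

\section{Concluding remarks}

For arbitrary unfoldings of germs of arbitrary corank, constancy of $\mu_I^*$
is equivalent to Whitney equisingularity of the image when $n\le15$, and it is
not when $n\ge18$. We have not decided the cases $n=16$ and $n=17$. To treat
them by this method one would need to know which canonical strata of stable
images are visible up to codimension $18$. The first moduli, those of nets of
conics, appear in that range. For good unfoldings the cases $n=18$ and $n=19$
are undecided as well.

Theorem~\ref{sourceex} shows that some invariant of the source is needed for
each $n\ge3$, even in corank 1. It does not show that all $n-1$ of the numbers
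$\mu_S^k$ are needed, and it would be interesting to know the least number that
suffices.

\end{document}
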